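\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathcal Z}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\uno}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\vect}{\operatorname{Vec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lcm}{\operatorname{lcm}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The exponent of group-theoretical categories]{A short proof of
Natale's theorem on the exponent of group-theoretical categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Natale showed that the exponent of a group-theoretical fusion category
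$\C(G,\omega,F,\alpha)$ divides a modified exponent $\exp_\omega G$,
with equality if $|G|$ is odd or there is a fiber functor. We give a
short proof, in which the axioms of a half-braiding take the place of
quasi-Hopf algebras and Frobenius--Schur theory. The argument
determines the exponent in the remaining cases as well.
\end{abstract}

\maketitle

\section{Introduction and main results}

The ground field $k$ is algebraically closed and has characteristic
zero. The exponent of a Hopf algebra goes back to Kashina
\cite{kashina} and to Etingof and Gelaki \cite{eg}, and Etingof
\cite{etingof} extended it to tensor categories. Much of the interest
in this invariant comes from Kashina's conjecture that the exponent of
a semisimple Hopf algebra divides its dimension; see \cite{li} for
recent work on the group-theoretical case.

\medbreak
Fix a finite group $G$ with identity $e$ and a normalized 3-cocycle
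$\omega$ on $G$ with values in $k^\times$. Write $\vect^G_\omega$ for
the category of finite-dimensional $G$-graded vector spaces with
associativity constraint $\omega$. A subgroup $F$, together with a
2-cochain $\alpha$ on $F$ such that $\omega|_F=d\alpha$, gives an
algebra $k_\alpha F$ in $\vect^G_\omega$. Its bimodules form the
\emph{group-theoretical} category $\C(G,\omega,F,\alpha)$ of Ostrik
\cite{ostrik}, a fusion category of dimension $|G|$.

We write $|g|$ for the order of $g\in G$, $\omega_g$ for the
restriction of $\omega$ to $\langle g\rangle$, and $e(\omega)$,
$e(\omega_g)$ for the orders of the cohomology classes. Put
$$\exp_\omega G=\lcm\{\,e(\omega_g)|g| : g\in G\,\}.$$
The purpose of this note is to give a simpler proof of the following
result.

\begin{theorem}[{Natale \cite[Theorem 1.2]{natale}}]\label{main}
Let $\C=\C(G,\omega,F,\alpha)$. Then $\exp\C$ divides $\exp_\omega G$.
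The two numbers are equal under each of the following hypotheses:
\begin{itemize}
\item[(i)] $G$ has odd order;
\item[(ii)] there is a fiber functor on $\C$.
\end{itemize}
\end{theorem}

Both cases follow from one observation: equality holds as soon as $G$
is generated by the elements $g$ for which $e(\omega_g)$ is odd. With
a few more lines we obtain the exponent in general.

\begin{theorem}\label{exact}
Let $\C=\C(G,\omega,F,\alpha)$ and $m=\exp_\omega G$. If $2\exp G$
divides $m$ and
$$S=\{\,g\in G : 2e(\omega_g)|g| \text{ divides } m\,\}$$
is a subgroup of index $2$ in $G$, then $\exp\C=m/2$. Otherwise
$\exp\C=m$.
\end{theorem}

We also recover the bounds of \cite[Theorem 1.4]{natale}.

\begin{corollary}\label{bounds}
The exponent of $\C=\C(G,\omega,F,\alpha)$ is a multiple of $\exp G$
and a divisor of both $e(\omega)\exp G$ and $(\exp G)^2$. Hence it
divides $(\dim\C)^2$ and has the same prime factors as $\dim\C$.
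\end{corollary}

Natale's proof takes place in the twisted quantum double $D^\omega G$.
It uses the explicit quasi-Hopf structure of $D^\omega G$, the ribbon
element of Altschuler and Coste \cite{ac}, and the description of the
group-like elements by Mason and Ng \cite{mn}. Ng and Schauenburg
\cite[Theorem 9.2]{ns} showed that $\exp_\omega G$ is the
Frobenius--Schur exponent of $\C$. They also proved, for any spherical
fusion category, that this invariant is the exponent or twice the
exponent, and that the two agree for semisimple quasi-Hopf algebras of
odd dimension. Their approach rests on a formula for higher indicators
obtained from the tube algebra.

\medbreak
We need none of these tools. For an invertible object $U$, an
isomorphism $f\colon U^{\ot n}\to\uno$, and a morphism $a\colon U\to X$
into an object of the center with half-braiding $\beta$, the equations
$$U\ot f=\pi_n\cdot(f\ot U),\qquad
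\beta_{X,U}(a\ot U)=U\ot\theta_Xa$$
define a scalar $\pi_n$ and an operator $\theta_X$. Everything we need
about $\theta_X$ follows from the second equation in a few lines, and
the cocycle is evaluated only once, on a cyclic group. No pivotal or
ribbon structure is assumed. Apart from textbook facts, we quote two
results, both also used in \cite{natale}: the Morita invariance of the
exponent and, for (ii), the factorization of $G$ given by a fiber
functor. They are stated in Section \ref{exponent}.

The overall plan is Natale's. Proposition \ref{criterion} below is her
criterion \cite[Proposition 5.6]{natale}, with a new proof, and the use
of the factorization in case (ii) comes from
\cite[Lemma 5.13]{natale}. The objects $\pi_n$ and $\theta$ are also
known. Up to conventions, $\pi_n$ is a Frobenius--Schur indicator of
$U$ \cite[Proposition 7.1]{ns-central}, and $\theta$ is the usual
twist, whose powers are computed by cocycle methods in \cite{natale}
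and \cite[Section 2.2]{sch-ind}. The simplification consists in working
with them through the two equations above.

\medbreak
Section \ref{exponent} contains the definitions and the quoted results.
The scalars $\pi_n$ are studied in Section \ref{pointed} and the
operators $\theta_X$ in Section \ref{twists}. The theorems are proved
in Section \ref{proofs}.

\section{Exponent of a fusion category}\label{exponent}

We denote an object and its identity morphism by the same letter.
Composition is written by juxtaposition and binds more tightly than
$\ot$.

Let $\D$ be a fusion category, which we may take to be strict. An
object of the center $\Z(\D)$ is an object $X$ of $\D$ with a
\emph{half-braiding}, that is, isomorphisms
$\beta_{X,P}\colon X\ot P\to P\ot X$, natural in $P\in\D$, such that
$\beta_{X,\uno}=\id$ and
\begin{equation}\label{hex1}
\beta_{X,P\ot Q}=(P\ot\beta_{X,Q})(\beta_{X,P}\ot Q).
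\end{equation}
Morphisms in $\Z(\D)$ are those commuting with the half-braidings, and
the tensor product is given by
\begin{equation}\label{hex2}
\beta_{X\ot Y,P}=(\beta_{X,P}\ot Y)(X\ot\beta_{Y,P}).
\end{equation}
Every object of $\D$ is a direct summand of an object underlying an
object of $\Z(\D)$ \cite[Corollary 7.13.11]{egno}.

For $X,Y\in\Z(\D)$, the morphism $\beta^2_{X,Y}=\beta_{Y,X}\beta_{X,Y}$
is an automorphism of $X\ot Y$ in $\Z(\D)$. We write $\beta^{2n}$ for
the $n$th power of $\beta^2$. The \emph{exponent} $\exp\D$ is the order
of $\beta^2$ \cite[Section 6]{etingof}.

\medbreak
The two results we quote about $\C=\C(G,\omega,F,\alpha)$ are the
following.
\begin{itemize}
\item[(A)] The centers of $\C$ and $\vect^G_\omega$ are equivalent as
braided categories \cite{sch-center}. Thus
$\exp\C=\exp\vect^G_\omega$; see also \cite[Proposition 6.3]{etingof}.
\item[(B)] If $\C$ has a fiber functor, then $G=F\Gamma$ for a subgroup
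$\Gamma$ on which $\omega$ is a coboundary
\cite[Corollary 3.1]{ostrik}; see also \cite[Section 9.7]{egno}.
\end{itemize}

\section{Pointed fusion categories}\label{pointed}

From now on $\D$ is a strict tensor category equivalent to
$\vect^G_\omega$. Its simple objects are invertible, and each is
determined up to isomorphism by its degree in $G$. We write $X_g$ for
the component of degree $g$ of an object $X$.

Let $U$ be simple of degree $g$, and suppose that $g^n=e$. Choose an
isomorphism $f\colon U^{\ot n}\to\uno$. Then $U\ot f$ and $f\ot U$ are
two isomorphisms $U^{\ot(n+1)}\to U$ between simple objects, so
\begin{equation}\label{def-pi}
U\ot f=\pi_n(g)\,(f\ot U)
\end{equation}
for some $\pi_n(g)\in k^\times$. This scalar is independent of the
choices, since $f$ is unique up to a scalar and $U$ up to isomorphism.

\begin{lemma}\label{pi}
Suppose that $g^n=e$.
\begin{itemize}
\item[(i)] We have $\pi_n(g)=\zeta^{n/|g|}$, where $\zeta$ is a $|g|$th
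root of unity of order $e(\omega_g)$. In particular, $\pi_n(g)=1$ if
and only if $e(\omega_g)|g|$ divides $n$.
\item[(ii)] We have $\pi_n(g^2)=\pi_n(g)^4$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $d=|g|$. Using a tensor power of an isomorphism
$U^{\ot d}\to\uno$ in \eqref{def-pi}, we get
$\pi_n(g)=\pi_d(g)^{n/d}$. The scalar $\pi_d(g)$ depends only on $U$
and the tensor subcategory it generates, so we may replace $\omega_g$
by a cohomologous cocycle. The group $H^3(\langle g\rangle,k^\times)$
is isomorphic to the group of $d$th roots of unity, with $\zeta$
corresponding to the cocycle
$$\omega(g^i,g^j,g^l)=\zeta^{\,i\lfloor(j+l)/d\rfloor},
\qquad 0\le i,j,l<d;$$
see \cite[Example 2.6.4]{egno}. In $\vect^G_\omega$, the scalar
$\pi_d(g)$ is the associativity isomorphism
$U^{\ot d}\ot U\to U\ot U^{\ot d}$, where powers are bracketed from the
left. This is the composite of the constraints for the triples
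$(U,U^{\ot j},U)$, $1\le j<d$. Hence
$\pi_d(g)=\prod_{j=1}^{d-1}\omega(g,g^j,g)=\zeta$.

(ii) Compute $\pi_n(g^2)$ with $U\ot U$ and $f\ot f$. Four applications
of \eqref{def-pi} give
$U\ot U\ot f\ot f=\pi_n(g)^4\,(f\ot f\ot U\ot U)$.
\end{proof}

\section{Twists in the center}\label{twists}

Let $X\in\Z(\D)$, and let $U\in\D$ be simple. Since $U\ot-$ is an
equivalence, for each $a\colon U\to X$ in $\D$ the morphism
$\beta_{X,U}(a\ot U)$ equals $U\ot a'$ for a unique $a'\colon U\to X$.
The map $a\mapsto a'$ is linear and natural in $U$. As $\D$ is
semisimple, it is given by composition with a unique endomorphism
$\theta_X$ of $X$ in $\D$. Thus
\begin{equation}\label{def-theta}
\beta_{X,U}(a\ot U)=U\ot\theta_Xa
\end{equation}
for every simple $U$ and every $a\colon U\to X$.

If $s\colon X\to Y$ is a morphism in $\Z(\D)$, then composing
\eqref{def-theta} with $U\ot s$ shows that $\theta_Ys=s\theta_X$.
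Moreover, \eqref{hex1} and \eqref{def-theta} give, for all $P\in\D$,
\begin{equation}\label{slide}
\beta_{X,U\ot P}(a\ot U\ot P)=U\ot\beta_{X,P}(\theta_Xa\ot P).
\end{equation}
The next two lemmas are consequences of this identity.

\begin{lemma}\label{power}
If $g^n=e$, then $\theta_X^n$ acts on $X_g$ as the scalar $\pi_n(g)$.
\end{lemma}

\begin{proof}
Let $U$ and $f$ be as in \eqref{def-pi}, and let $a\colon U\to X$.
Applying \eqref{slide} $n$ times, we find
$$\beta_{X,U^{\ot n}}(a\ot U^{\ot n})=U^{\ot n}\ot\theta_X^na.$$
Compose with $f\ot X$. By naturality
$(f\ot X)\beta_{X,U^{\ot n}}=X\ot f$, so $a\ot f=f\ot\theta_X^na$. This
says that $a(U\ot f)=\theta_X^na(f\ot U)$, and \eqref{def-pi} yields
$\theta_X^na=\pi_n(g)a$.
\end{proof}

\begin{lemma}\label{balance}
For $X,Y\in\Z(\D)$ we have
$\theta_{X\ot Y}=\beta^2_{X,Y}(\theta_X\ot\theta_Y)$.
\end{lemma}

\begin{proof}
Take $a\colon U\to X$ and $b\colon V\to Y$ with $U$ and $V$ simple. Put
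$$W=U\ot V,\qquad
\psi=\beta_{X,V}(\theta_Xa\ot V)\colon W\to V\ot X.$$
By \eqref{slide}, $\beta_{X,W}(a\ot W)=U\ot\psi$. Using \eqref{hex2},
then naturality in $\psi$, then \eqref{slide} for $b$, and finally
naturality in $\theta_Yb$, we obtain
\begin{align*}
\beta_{X\ot Y,W}(a\ot b\ot W)
&=U\ot(\psi\ot Y)\beta_{Y,W}(b\ot W)\\
&=U\ot\beta_{Y,V\ot X}(b\ot V\ot X)(V\ot\psi)\\
&=W\ot\beta_{Y,X}(\theta_Yb\ot X)\psi\\
&=W\ot\beta_{Y,X}\beta_{X,Y}(\theta_Xa\ot\theta_Yb).
\end{align*}
Since $W$ is simple, the left-hand side is
$W\ot\theta_{X\ot Y}(a\ot b)$ by \eqref{def-theta}. The images of the
morphisms $a\ot b$ span $X\ot Y$, so the lemma follows.
\end{proof}

\section{Exponent of group-theoretical categories}\label{proofs}

Let $\C=\C(G,\omega,F,\alpha)$. By (A), $\exp\C$ is the order of
$\beta^2$ in $\Z(\D)$. Recall from Section \ref{exponent} that for each
$g\in G$ there is $X\in\Z(\D)$ with $X_g\ne0$.

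\begin{proposition}\label{criterion}
Let $n\ge1$. Then $\beta^{2n}=\id$ in $\Z(\D)$ if and only if $\exp G$
divides $n$ and $\pi_n\colon G\to k^\times$ is a homomorphism.
\end{proposition}

\begin{proof}
Let $R=kG\ot\uno$ be the sum of copies of $\uno$ indexed by $G$. For
$P$ homogeneous of degree $g$, let $\beta_{R,P}$ be right
multiplication by $g$ on $R\ot P=kG\ot P=P\ot R$. This is a
half-braiding. For $X\in\Z(\D)$, the morphism $\beta_{X,R}$ is the
identity of $kG\ot X$, because $\beta_{X,\uno}=\id$. Thus
$\beta^2_{R,X}$ is right multiplication by $g$ on $kG\ot X_g$. It
follows that $\beta^{2n}=\id$ forces $\exp G$ to divide $n$.

Now assume that $\exp G$ divides $n$. Since $\beta^2_{X,Y}$ is a
morphism in $\Z(\D)$, it commutes with $\theta_{X\ot Y}$, and hence
with $\theta_X\ot\theta_Y$ by Lemma \ref{balance}. Therefore
$$\theta_{X\ot Y}^n=\beta^{2n}_{X,Y}(\theta_X^n\ot\theta_Y^n).$$
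By Lemma \ref{power}, $\beta^{2n}_{X,Y}$ acts on $X_g\ot Y_h$ as the
scalar $\pi_n(gh)\pi_n(g)^{-1}\pi_n(h)^{-1}$. All pairs $(g,h)$ occur,
so $\beta^{2n}=\id$ exactly when $\pi_n$ is a homomorphism.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Put $N=\exp\C$ and $m=\exp_\omega G$. For a multiple $n$ of $\exp G$,
Lemma \ref{pi}(i) says that
\begin{equation}\label{trivial}
\pi_n=1\quad\Longleftrightarrow\quad m\text{ divides }n.
\end{equation}
In particular $\pi_m=1$, so $N$ divides $m$ by Proposition
\ref{criterion}.

The same proposition shows that $\exp G$ divides $N$ and that $\pi_N$
is a homomorphism. By Lemma \ref{pi}(ii),
$\pi_N(g)^2=\pi_N(g^2)=\pi_N(g)^4$, so $\pi_N(g)=\pm1$. The order of
$\pi_N(g)$ also divides $e(\omega_g)$, by Lemma \ref{pi}(i). Hence
$\pi_N(g)=1$ whenever $e(\omega_g)$ is odd. If such elements generate
$G$, then $\pi_N=1$, and \eqref{trivial} gives $N=m$.

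In case (i), every $e(\omega_g)$ is odd, because it divides $|g|$. In
case (ii), we have $G=F\Gamma$ as in (B), and $e(\omega_g)=1$ for all
$g\in F\cup\Gamma$. So $N=m$ in both cases. \qed

\subsection*{Proof of Theorem \ref{exact}}
Keep the notation of the previous proof. Since $\pi_{2N}=\pi_N^2=1$,
\eqref{trivial} shows that $m$ divides $2N$. Thus $N$ is $m$ or $m/2$.
By Proposition \ref{criterion}, the second case occurs if and only if
$2\exp G$ divides $m$ and $\pi_{m/2}$ is a homomorphism.

Suppose that $2\exp G$ divides $m$. The function $\pi_{m/2}$ has square
$\pi_m=1$ and is nontrivial by \eqref{trivial}. By Lemma \ref{pi}(i),
it takes the value $1$ precisely on $S$. Hence it is a homomorphism if
and only if $S$ is a subgroup of index $2$. \qed

\subsection*{Proof of Corollary \ref{bounds}}
We have seen that $\exp G$ divides $\exp\C$, which divides
$\exp_\omega G$. As $e(\omega_g)$ divides both $e(\omega)$ and $|g|$,
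the number $\exp_\omega G$ divides $e(\omega)\exp G$ and $(\exp G)^2$.
Finally, $\exp G$ divides $|G|=\dim\C$ and has the same prime factors.
\qed

\begin{example}
Let $G$ have order $2$ and let $\omega$ be cohomologically nontrivial.
Then $m=4$ and $S=\{e\}$, so $\exp\vect^G_\omega=2$, as observed in
\cite{natale}. Thus the equality in Theorem \ref{main} can fail when
neither (i) nor (ii) holds.
\end{example}

\end{document}
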